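# In-Place Planar Nearest Neighbor Queries with Optimal Query Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $n$ points in the plane can be ordered in an array so that a nearest neighbor query takes $O(\log n)$ worst-case time. Nothing is stored besides the array, and a query uses $O(1)$ registers. The time bound is optimal; the best previous bound was $O(\log^{1.71} n)$, due to Chan and Chen (SODA 2008). The result extends to extreme point queries on arbitrary three-dimensional point sets. We combine the separator samples and convexity certificates that Iacono and Nekrich used for incremental search with a new point location structure that stores every site once and whose pointers have $O(1)$ bits.

## 1 Introduction

A data structure is *in-place*, or *implicit*, if it consists only of its input elements, arranged in a suitable order. The basic example is a sorted array, which answers one-dimensional nearest neighbor queries by binary search. This paper asks whether the sorted array has a two-dimensional counterpart: can a planar point set be permuted so that the point closest to a query is found in $O(\log n)$ time? We show that it can.

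**Previous Work.** Table 1 lists the known bounds. With $O(n)$ additional words, the problem is solved by the Voronoi diagram and a point location structure such as Kirkpatrick's [11]. Brönnimann, Chan, and Chen [3] showed that a permutation alone supports queries in $O(\log^2 n)$ time. Chan and Chen [4] used planar separators to reach $O(\log^{1.71} n)$. Their method also answers extreme point queries for three-dimensional points on the boundary of a convex set of constant complexity. To our knowledge these bounds have not been improved since 2008.

Optimal results are known for two related problems. Voronoi diagrams can be *computed* in place in $O(n\log n)$ expected time [5]. Bose et al. [2], who point to the non-optimal query time of [4] as a limitation, obtained $O(\log n)$-time planar point location using an auxiliary index of $o(n)$ bits. That index is read a word at a time, and their fully implicit version takes $O(\log^2 n)$ time.

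| | **Extra space** | **Query** |
|---|---|---|
| Kirkpatrick 1983 [11] | $O(n)$ words | $O(\log n)$ |
| Brönnimann, Chan, and Chen 2004 [3] | none | $O(\log^2 n)$ |
| Chan and Chen 2008 [4] | none | $O(\log^{1.71} n)$ |
| This paper | none | $O(\log n)$ |

*Table 1: Static nearest neighbor search in the plane.*

**Our Results.** All bounds are deterministic and worst-case, and we make no general position assumption.

1. Any $n$ points in the plane can be permuted so that *nearest neighbor* and *farthest neighbor* queries take $O(\log n)$ time.
2. Any $n$ points in $\mathbb R^3$ can be permuted so that *extreme point* queries, and hence halfspace emptiness queries, take $O(\log n)$ time.
3. These permutations can be computed in $O(n\log n)$ time. The construction is not itself in-place: it uses temporary storage.

A permutation can encode one bit in the order of each pair of adjacent entries [13]. Such bits are read one at a time, so a query with a budget of $O(\log n)$ can follow only $O(1)$ full-length pointers. Replacing the pointers by copies of the points is not possible either, since each point has exactly one position. Yet a point with a large Voronoi cell is needed in many unrelated parts of a search structure.

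We start from an idea that Iacono and Nekrich [10] developed for insertion-only search. They sample a point set by taking the fringe of a planar separator decomposition. They then use convexity either to direct the query to a small piece or to certify that a subset cannot contain the answer. We use a certificate of this kind so that, once the query is located among the fringe points, all pieces but one are discarded at the cost of $O(1)$ long pointers. Pieces have size at most $\sqrt n$, so the costs of successive rounds form a geometric series.

It remains to search the fringe, which has polynomial size, in $O(\log n)$ time. This is our main technical contribution. We decompose the Voronoi diagram recursively into non-convex regions of constant complexity, in such a way that each site is needed in only two connected parts of the recursion tree, and these parts are adjacent in the plane. Planarity then allows us to rebalance the tree and to place the sites so that every address the search needs follows from $O(1)$ addresses it already knows and $O(1)$ new bits.

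Section 2 presents the structure with a polynomial-time construction. Appendix B reduces the construction time to $O(n\log n)$.

## 2 Basic In-Place Structure

In §2.1 we describe the query algorithm, treating one function, $Locate$, as a black box. We implement this function in §2.2, fit all the data into the array in §2.3, and bound the construction time in §2.4.

### 2.1 Overview

Table 2, at the end of the paper, collects the notation.

**The model.** The array holds $n$ distinct points. The query algorithm knows $n$, reads the array without modifying it, and has $O(1)$ registers of $O(\log n)$ bits. In unit time it can add, subtract, multiply, divide or compare integers in registers. It can also test the sign of a constant-degree polynomial in the coordinates of the query and of $O(1)$ array entries. A nearest neighbor query has $n$ possible answers, so $\Omega(\log n)$ tests are necessary.

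We work with points in $\mathbb R^3$. A point $p$ is *extreme* for a direction $u$ if it maximizes $\langle p,u\rangle$. Regard a planar point $(a,b)$ as $(a,b,a^2+b^2)$. The nearest and farthest neighbors of $(x,y)$ are then extreme for $(2x,2y,-1)$ and $(-2x,-2y,1)$, respectively. It therefore suffices to answer extreme point queries.

**Directions and cells.** Let $U^+$ and $U^-$ be two copies of the square $[-\Omega,\Omega]^2$. The point $(x,y)$ of $U^\pm$ stands for the direction $(x,y,\pm1)$. Every polygon below lies in a specified square. When we speak of adjacency, we regard the squares as glued along their boundaries to form a sphere.

The number $\Omega$ is symbolic: all signs are evaluated as $\Omega\to\infty$. The construction and any one query perform finitely many tests, so they behave exactly as they would for some large real $\Omega$. A query direction $(x,y,z)$ with $z\ne0$ becomes the point $q=(x,y)/|z|$ of the appropriate square. If $z=0$, we use $q=\Omega\cdot(x,y)/(2|x|+2|y|)$ in $U^+$. For large $\Omega$, a point extreme for this $q$ is also extreme for $(x,y,0)$.

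Let $F$ be a set of $m$ points, called *sites*, each of which is a vertex of the convex hull of $F$. The *cell* of $s\in F$ in a square is the set of points of that square for which $s$ is extreme in $F$. We keep only cells with nonempty interior. The *bisector* of $s$ and $s'$ is the line $\langle s-s',u\rangle=0$.

A *map* is a finite set of convex polygons, its *faces*, any two of which are disjoint or meet in a common vertex or a common edge. A vertex of a face always has angle strictly less than $180^\circ$. The following lemma is proved in Appendix A.

**Lemma 1 (Facts about cells).**

1. *The cells in each square form a map of size $O(m)$ that covers the square. An edge shared by two cells lies on the bisector of their sites.*
2. *Every site has a cell in at least one square.*
3. *If a site has cells in both squares, these cells share a segment of the common boundary.*

**Pieces and fringes.** Let $P$ be a set of $k$ points, and let $G$ be the planar graph formed by the vertices and edges of its convex hull. Frederickson [8] showed that in a planar graph with at most $k$ vertices one can find, in $O(k\log k)$ time, $O(k/\sqrt r)$ vertices whose removal leaves components of size at most $r$. We take $r=\sqrt k$. The removed vertices form the *fringe* $F$, and the components of $G-F$ are the *pieces*. We add a vertex to $F$ if it is empty. Thus $1\le |F|=O(k^{3/4})$.

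Each piece is processed recursively, until its size is at most a constant $k_0$. We call the sets arising in this recursion *subproblems*, and those of size at most $k_0$ *terminal*.

**The Locate function: definition.** A *table* is a sequence of *blocks*, each consisting of $O(1)$ bits and $O(1)$ *seats*. A seat is empty or holds one site. In §2.2 we subdivide the cells of $F$ into $O(m)$ triangles and build a table of $O(m^{7/6})$ blocks in which every site occupies exactly one seat. The table supports the following function.

- **Input to $Locate(q)$:** a query point $q$, and the number of blocks.
- **Output:** a triangle $\tau$ that contains $q$, the site $s$ whose cell contains $\tau$, and a block number that identifies $\tau$. The corners of $\tau$ are given by fixed formulas in $O(1)$ sites.
- **Cost:** $O(1+\log m)$ time and $O(1)$ registers, where reading one bit takes unit time. No empty seat is read.

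**The certificate.** Let $\tau$ be a triangle inside a cell of $s\in F$. For a piece $C$ define
$$Z_C=\{u\in\tau:\ \langle p,u\rangle>\langle s,u\rangle\text{ for some }p\in C\},$$
and let $Hull(\tau,C)$ be the closed convex hull of $Z_C$. The next lemma is our version of the hull test of [10]. That test takes the hull of points where the sample is known to win. We take the hull of the points where it loses, which gives a certificate of constant size.

**Lemma 2.**

1. *At most three pieces $C$ have $Z_C\neq\emptyset$.*
2. *If $C\ne C'$, then $Hull(\tau,C)\cap Z_{C'}=\emptyset$.*
3. *$Hull(\tau,C)$ is the convex hull of some corners of $\tau$ and at most two other points. Each of these is the intersection of an edge of $\tau$ with the bisector of $s$ and a point of $C$.*

*Proof.* Fix $u\in\tau$ and consider the vertices $p$ of $G$ with $\langle p,u\rangle>\langle s,u\rangle$. From each of them, a path of increasing value leads to the face of the convex hull that is extreme for $u$, and the graph of that face is connected. These vertices therefore induce a connected subgraph of $G$. None of them is in $F$, so they lie in one piece. Hence the sets $Z_C$ are pairwise disjoint.

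The set $\tau\setminus Z_C$ is closed and convex. So a nonempty $Z_C$ contains a corner of $\tau$, which proves (1). Likewise $\tau\setminus Z_{C'}$ is a closed convex set containing $Z_C$, which proves (2).

For (3), suppose that $p\in C$ beats $s$ at $u\in\tau$. Some line through $u$ keeps $\langle p-s,\cdot\rangle$ constant, so $u$ lies between two points of $Z_C\cap\partial\tau$. It thus suffices to examine the edges of $\tau$. An edge with no endpoint in $Z_C$ misses $Z_C$, and an edge with both endpoints in $Z_C$ contributes only those corners. On an edge with exactly one endpoint in $Z_C$, the set $Z_C$ extends from that endpoint to a bisector. There are at most two edges of this last kind. ∎

**The query procedure.** For each triangle $\tau$ we store an *exit record* of $O(\log k)$ bits. It describes the at most three nonempty hulls and says where their pieces are stored. A query starts with the whole point set, remembers the best point seen so far, and repeats the following steps.

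- If the current subproblem is terminal, examine all its points and stop.
- Run $Locate(q)$ on its fringe, examine the returned site $s$, and read the exit record of $\tau$.
- If $q\in Hull(\tau,C)$ for some piece $C$, continue with one such piece. Otherwise stop.

**Correctness.** Some hull vertex of the current subproblem is extreme for $q$. If $s$ is not extreme, that vertex belongs to a piece $C$ with $q\in Z_C$. Then $q\in Hull(\tau,C)$, and by Lemma 2(2) $q$ lies in no other hull. The procedure therefore continues with $C$.

**Running time.** We show in §2.3 that each bit and each seat can be accessed in constant time. A round on $k$ points then takes $O(\log k)$ time. After $i$ rounds we have $k\le n^{2^{-i}}$, so the total time is $O(\log n)$. The procedure is a loop and needs no stack.

### 2.2 The Locate function

#### 2.2.1 Cutting regions

A *region* is the union $R$ of the faces of a map in one square, such that the complement of the interior of $R$ in the plane is connected. The region itself may be disconnected. Each face is contained in a cell and *belongs* to the site of that cell.

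The edges on $\partial R$ are grouped into segments called *sides*, so that $R$ is a half-disk near every point in the relative interior of a side. The endpoints of sides are *corners*. A vertex of the map is *interior* if it is not on $\partial R$. A face is *outer* if it meets $\partial R$, and *inner* otherwise. The initial regions are the two squares, with the cells as faces and four sides each.

The following procedure *cuts* a region in two. It is a fundamental-cycle separator in the manner of Lipton and Tarjan [12], and is also related to Chazelle's polygon cutting theorem [6].

1. In every outer face choose a vertex on $\partial R$, its *apex*, and triangulate the face by diagonals from the apex.
2. Extend this to a triangulation of $R$ whose vertices are exactly the vertices of the outer faces. The inner faces are ignored. The edges added in this step are *chords*.
3. For every interior vertex $v$ of the triangulation, choose one outer face containing $v$. The edge from $v$ to the apex of that face is the *spoke* of $v$.
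4. Form the *dual graph*, which joins two triangles if they share an edge that is not a spoke. By Lemma 3 it is a forest. Choose a node of degree at most one in each of its trees, and connect these nodes in a path. The result is the *dual tree*; its maximum degree is at most three.
5. Delete one edge of the dual tree. The two resulting sets of triangles form the *children* $R'$ and $R''$.

If the triangulation has only one triangle, then $R$ is a single triangular face, and we do not cut it.

The relative interior of a chord misses all outer faces. A chord is therefore covered by inner faces, and both its endpoints are interior vertices.

Let $\pi$ be the set of triangulation edges that separate a triangle of $R'$ from a triangle of $R''$. We call their endpoints *joints*.

**Lemma 3.**

1. *The dual graph is a forest.*
2. *If the deleted edge is dual to a triangulation edge $e$, then $\pi$ consists of $e$ and the spokes of its interior endpoints. Otherwise $\pi$ is empty.*
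3. *Both children are regions. Their faces are obtained by splitting the faces of $R$ along $\pi$. Their sides are the edges of $\pi$ and the sides of $R$, split at the at most two joints on $\partial R$.*

*Proof.* (1) A cycle gives a simple closed curve in the interior of $R$ that avoids all spokes and crosses some triangulation edge exactly once. The curve separates the endpoints of that edge. But the spokes and the complement of the interior of $R$ form a connected set that contains all triangulation vertices and avoids the curve. This is a contradiction.

(2) Every edge of $\pi$ other than $e$ is a spoke. An interior vertex $v$ is incident to an even number of edges of $\pi$, and the only spoke incident to $v$ is its own. So the spoke of $v$ is in $\pi$ exactly when $v$ is an endpoint of $e$.

(3) Outer faces are split along diagonals, which creates no vertices. If $e$ is a chord, it splits each inner face whose interior it meets into two convex parts. It creates a vertex only where it crosses an edge, and both faces at that edge are split there. Hence the faces still form a map. Each of them lies in one child, because its interior avoids $\pi$.

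Now take a point in the relative interior of a side of $R$ that is not a joint. Near this point $R$ is a half-disk that avoids $\pi$, so the half-disk lies in one child. This proves the claim about sides.

Finally, the complement of the interior of $R'$ is the union of $R''$ and the complement of the interior of $R$. Let $v$ be a vertex of a triangle of $R''$. Either $v\in\partial R$, or the spoke of $v$ lies in $R''$: by (2), this spoke is in $\pi$ unless all triangles around $v$ are in $R''$. So the union is connected. The argument for $R''$ is symmetric. ∎

Two invariants follow by induction. First, two faces of a region that share an edge belong to different sites, because every edge along which a face is split becomes a boundary edge. Second, a side with a vertex in its relative interior lies on an earlier chord or on the boundary of the square.

**Descriptions.** We specify points and lines by *recipes*, that is, formulas from a fixed finite list applied to $O(1)$ sites. The *description* of a region names its square and lists its sides, with a recipe for every corner. It also has a recipe for the line of every side that lies on a chord or on the boundary of the square. A cut requires new recipes in three cases.

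- An interior vertex is the intersection of two bisectors, given by three faces incident to it.
- The line of a chord passes through two interior vertices.
- A joint on $\partial R$ that is not already a corner lies inside a side whose line has a recipe. At least two faces meet at this joint, since faces have no straight angles. The joint is the intersection of that line with the bisector of two of these faces.

The first case uses no earlier recipe, the second uses only the first, and the third uses only the second or a side of the square. Thus recipes have constant size however deep the recursion goes. Every face used in a new recipe meets $\pi$.

The next lemma is the geometric core of the structure.

**Lemma 4.** *There is a binary tree $\mathcal T$ with $O(m)$ nodes, and a bag $B(R)$ of $O(1)$ sites for each node $R$, with the following properties.*

1. *The root has an empty bag and children $U^+$ and $U^-$. All other nodes are regions. Each region is either cut into its two children or is a leaf, which is a triangle inside one cell.*
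2. *Each region has $O(1)$ sides, and its description uses only sites in its bag. The bag of a leaf contains the site to which the leaf belongs.*
3. *Each site $s$ has one or two* anchors, *which are leaves belonging to $s$. Every connected component of $\{R:s\in B(R)\}$ in $\mathcal T$ contains an anchor. If there are two anchors, they share a boundary segment.*

*Proof.* We cut recursively. For regions at even depth, the deleted edge is specified below. At odd depth any cut is allowed.

*Size.* Let $|f|$ be the number of edges of a face $f$, and put
$$\Phi(R)=\sum_{f\text{ face of }R}(|f|-2)+3\cdot(\text{number of inner faces of }R).$$
Splitting along a diagonal preserves the sum. Splitting an inner face along a chord raises the sum by at most two, and both parts become outer. An outer face never becomes inner. Hence $\Phi(R')+\Phi(R'')\le\Phi(R)$. Since $\Phi\ge1$ always, and $\Phi=O(m)$ initially, the recursion ends with $O(m)$ leaves.

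*Bags.* We associate three sets of sites with a region $R$.

- $D(R)$ contains the sites in the description of $R$.
- $N(R)$ contains the sites of the faces used in new recipes when $R$ is cut, and the sites of the outer faces split by that cut. For a leaf, $N(R)$ contains just the site of the leaf. In both cases $|N(R)|=O(1)$.
- $M(R)$ contains the sites that have a face in $R$ and are in $N(R^*)$ for a proper ancestor $R^*$. These sites and their faces are *marked* in $R$.

Let $B(R)=D(R)\cup M(R)\cup N(R)$. For the two squares, $D$ and $M$ are empty. For a child $R'$ of a region $R$,
$$D(R')\subseteq D(R)\cup N(R),\qquad M(R')\subseteq M(R)\cup N(R).\tag{1}$$

An unmarked site has at most one face in a region. Indeed, a face can be split without marking its site only when it is inner, and then its two parts go to different children.

Every marked face is outer. When a site becomes marked, its unique face meets $\pi$, so all parts of this face are outer in the children. Parts of outer faces remain outer.

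*The bags are small.* Let the *load* of $R$ be its number of sides plus its number of marked faces. For each side, put a token on a triangle that has an edge on that side. For each marked face, put a token on a triangle inside it; one exists because the face is outer. A triangle receives at most four tokens.

Let the load be $w$. The dual tree has a centroid, a node whose removal leaves components with at most $w/2$ tokens each. The heaviest component has at least $(w-4)/3$ tokens. At even depth we delete the edge joining that component to the centroid, so that each child gets at most $2w/3+2$ tokens.

For any cut, the load of a child exceeds its number of tokens by $O(1)$. This is because the cut creates or splits $O(1)$ sides, splits $O(1)$ marked faces, and marks $O(1)$ new faces. So two levels turn load $w$ into load at most $2w/3+O(1)$, and all loads are $O(1)$. It follows that $|B(R)|=O(1)$.

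*Anchors.* Call $R$ a *source* of $s$ if $s\in N(R)\setminus M(R)$. By (1), the top node of each component of $\{R:s\in B(R)\}$ is a source. At a source, $s$ has a single face $f$, and $s$ is marked in every proper descendant that has a part of $f$. So all leaves inside $f$ are in the same component as that source. We choose one of them as the anchor for this source.

To count the sources, follow a cell of $s$ down the tree. It stays whole until it reaches a source or is split by a chord while inner. In the latter case its two parts are outer from then on, and an outer face stays whole until it reaches a source.

Thus, if $s$ has one cell, it has either one source or two sources whose faces share a segment of a chord. If $s$ has two cells, both are outer from the start by Lemma 1(3). There are then two sources, and their faces again share a segment. Whenever there are two sources, we choose the two anchors to be adjacent along the shared segment. ∎

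#### 2.2.2 Clustering the tree

The tree $\mathcal T$ may be deep, and the two anchors of a site may be far apart in it. We address both problems by contracting $\mathcal T$.

Consider a partition of $\mathcal T$ into connected *clusters*. The *top* of a cluster is its highest node. Two clusters are *adjacent* if they are joined by an edge of $\mathcal T$ or contain the two anchors of a site.

**Lemma 5.** *A partition into $t$ clusters has $O(t)$ adjacent pairs.*

*Proof.* Edges of $\mathcal T$ account for $t-1$ pairs. For the remaining pairs, draw the boundary of the squares and the sides of all regions that are tops of clusters. These are $O(t)$ segments.

Any two regions are nested or have disjoint interiors, and a region is a half-disk near each point inside a side. So no two of the segments cross properly. After subdividing them at all endpoints, we obtain a plane graph on the sphere with $O(t)$ vertices and edges.

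Label each point in the interior of a leaf by the cluster of that leaf. This is the cluster of the deepest top containing the point, where the root contains every point. The label is therefore constant on each face of the drawing. If two anchors share a segment and lie in different clusters, these clusters are the labels on the two sides of an edge of the drawing. There are $O(t)$ such pairs. ∎

From now on we require that at most three edges of $\mathcal T$ leave each cluster. A node incident to an edge leaving its cluster is a *portal*. A site is *exposed* if it is in the bag of any portal of the partition. For a cluster $X$, let $E(X)$ be the set of exposed sites that occur in a bag of $X$. This includes sites exposed only by portals of other clusters. The *weight* of $X$ is $|E(X)|$ plus the number of clusters adjacent to $X$.

The next lemma adapts Frederickson's multilevel tree partitions [9] to these weights.

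**Lemma 6.** *There are a constant $\Delta$ and partitions $\mathcal P_0,\dots,\mathcal P_L$ of $\mathcal T$ with the following properties. The partition $\mathcal P_0$ has one cluster, $\mathcal P_L$ consists of single nodes, and $|\mathcal P_j|\le|\mathcal P_{j+1}|/2$. Every cluster has weight at most $\Delta$. Every cluster of $\mathcal P_j$, $j<L$, is the union of at most $\Delta$ clusters of $\mathcal P_{j+1}$, its* children.

*Proof.* We first show that a partition into $t$ clusters has total weight at most $\gamma t$, for a constant $\gamma$. Adjacencies contribute $O(t)$ by Lemma 5. There are at most $3t$ portals, and hence $O(t)$ exposed sites. Suppose $s\in E(X)$. Either $s$ is in the bag of a portal of $X$, or $X$ contains an entire component of $\{R:s\in B(R)\}$ and therefore an anchor of $s$. There are $O(t)$ pairs $(s,X)$ of each kind.

Single nodes have weight $O(1)$, since a leaf is an anchor of at most one site. Choose $\Delta\ge16\gamma$ to be at least this weight. We start from single nodes and coarsen repeatedly, numbering the partitions in reverse at the end.

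Given $t\ge2$ clusters of weight at most $\Delta$, put each in a group of its own. The *mass* of a group is the total weight of its clusters. As long as possible, merge two groups that are joined by an edge of $\mathcal T$ and whose union has mass at most $\Delta$ and at most three leaving edges.

Suppose that $t'\ge2$ groups remain. They form a tree of maximum degree three, so more than half of them have degree at most two. Pair each such group with a neighbor. The union of a pair has at most three leaving edges, so its mass exceeds $\Delta$. Each group is in at most four pairs. Hence $t'\Delta/2<4\gamma t$, and $t'<t/2$. If $t'=1$, then also $t'\le t/2$.

The groups become the new clusters. Coarsening creates no portals, so the weight of a new cluster is at most its mass. Every old cluster has weight at least one, so a group contains at most $\Delta$ of them. ∎

#### 2.2.3 Implementing the Locate function

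**Items.** An *item* of level $j$ is a set consisting of one cluster of $\mathcal P_j$, or of two adjacent clusters of $\mathcal P_j$. The parent of an item is the set of parents of its members, which is again an item.

By Lemmas 5 and 6, the items form a tree with $O(m)$ nodes and depth $L\le\log_2|\mathcal T|$. An item has at most $c=3\Delta^2$ children, and a cluster is a member of at most $\Delta+1$ items. We give each item one block of the table.

**Placing the sites.** Let $\iota_j(s)$ be the item formed by the clusters of $\mathcal P_j$ that contain anchors of $s$. No site is exposed at level $0$, and every site is exposed at level $L$. A site exposed at one level is exposed at all later levels. We store $s$ in the block of $\iota_j(s)$, where $j$ is the last level at which $s$ is not exposed.

**Lemma 7.**

1. *Let $Y$ be a child of $X$. Every site of $E(Y)\setminus E(X)$ is stored in the block of an item that contains $X$.*
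2. *A block stores at most $2\Delta^2$ sites.*

*Proof.* Suppose that $s$ is not exposed at level $j$. Then each component of $\{R:s\in B(R)\}$ avoids the portals of $\mathcal P_j$. It lies in a single cluster, and this cluster contains an anchor of $s$. Thus every cluster of $\mathcal P_j$ that has $s$ in a bag is a member of $\iota_j(s)$.

For (1), let $X\in\mathcal P_j$ and $s\in E(Y)\setminus E(X)$. Then $s$ occurs in a bag of $X$ and is exposed at level $j+1$ but not at level $j$. So $s$ is stored at $\iota_j(s)$, which contains $X$.

For (2), a site stored at an item $\iota$ of level $j$ is in $E(Y)$ for some $Y\in\mathcal P_{j+1}$. By the first paragraph, the parent of $Y$ is a member of $\iota$. There are at most $2\Delta$ such clusters $Y$, and $|E(Y)|\le\Delta$. ∎

**Placing the blocks.** We assign nested ranges of block numbers to the items, as in arithmetic coding. The block of an item is the first one in its range.

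**Lemma 8.** *The items can be given ranges within a table of $O(m^{7/6})$ blocks so that their blocks are distinct, and the range of an item is computable in constant time from the range of its parent and $O(1)$ bits.*

*Proof.* Let $\sigma(\iota)$ be the number of items in the subtree of $\iota$. Choose a constant integer $Q>c+1$ with
$$\Bigl(1-\frac{c+1}{Q}\Bigr)\Bigl(1-\frac1Q\Bigr)\ge2^{-1/6}.$$
The root receives a range of length $Q^2\sigma(\mathrm{root})\,2^{\lceil L/6\rceil}=O(m^{7/6})$.

An item $\iota$ with a range of length $\ell$ divides it into $Q$ units of length $\lfloor\ell/Q\rfloor$ and keeps the first unit. A child $\iota'$ receives $\lceil(Q-c-1)\sigma(\iota')/\sigma(\iota)\rceil$ consecutive units. The children need at most $Q-1$ units in total. The range of a child is specified by two integers no larger than $Q$.

It remains to show that units are nonempty. We claim that $\ell\ge Q^2\sigma(\iota)2^{(L-j)/6}$ at level $j$. This holds for the root. If it holds for $\iota$, then $\lfloor\ell/Q\rfloor\ge(1-1/Q)\ell/Q$. So $\iota'$ receives length at least $2^{-1/6}\ell\,\sigma(\iota')/\sigma(\iota)$, as required. ∎

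**The search.** For the purposes of $Locate$, perturb $q$ by $(\eta,\eta^2)$ for an infinitesimal $\eta>0$. The perturbed point is interior to a unique leaf $\tau$, and $\tau$ contains the original $q$. Given the description of a region, we can test in constant time whether it contains the perturbed point, by counting the crossings of a vertical ray with its sides.

The search visits the clusters that contain $\tau$, level by level. Its *state* at a cluster $X$ consists of the ranges of all items containing $X$ and the seat numbers of all sites in $E(X)$. Both lists have a fixed order, with the item $\{X\}$ first. The state fits in $O(1)$ registers. At level $0$ it is just the range of the whole table.

For each child $Y$ of $X$, the bits in the block of $\{X\}$ record the following.

- For each site of $E(Y)$: its index in $E(X)$, or else the index of an item containing $X$ and a seat in that item's block. This is possible by Lemma 7.
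- For each item containing $Y$: the index of its parent, which contains $X$, and the bits from Lemma 8.
- Unless $Y$ contains the top of $X$: the description of the top of $Y$, with each site given by its index in $E(Y)$. This top is a portal, so its bag is a subset of $E(Y)$.

We also record the order of the children by the depth of their tops. At level $L$, the block of a leaf instead holds a stop flag, the description of the leaf, and the index of its site. All of this takes $O(1)$ bits.

**Method to compute $Locate(q)$:**

1. Read the bits in the block of $\{X\}$. If the stop flag is set, return the triangle, its site, and this block number.
2. Compute the state of every child of $X$.
3. Find the child with the deepest top containing the perturbed point. The top of $X$ contains it and needs no test.
4. Replace $X$ by this child, discard the other states, and repeat.

The nodes of $\mathcal T$ that contain the perturbed point are exactly $\tau$ and its ancestors. The path from the top of $X$ to $\tau$ stays in $X$, so step 3 selects the child containing $\tau$. Each iteration takes constant time, and there are $L+1=O(1+\log m)$ iterations. This establishes the specification in §2.1.

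### 2.3 Storing the structure in the array

Number the array positions from $0$. For $g\ge4$, a *slot of class $g$* is a triple of positions $i,i+1,i+2$ with $i\equiv2^g\pmod{2^{g+1}}$. All slots are pairwise disjoint, including slots of different classes. Position $i$ serves as a seat. Positions $i+1$ and $i+2$ form a *switch*, which encodes one bit by the lexicographic order of its two points [13].

**Placing the points.** We process the subproblems from the top down. A subproblem of size $k$ receives an interval $I$ of the array with exactly $k$ unoccupied positions. The occupied positions of $I$ hold fringe points of its ancestors. They are multiples of $16$, so $|I|=O(k)$. A terminal subproblem fills its unoccupied positions arbitrarily.

A nonterminal subproblem owns the slots of class $g=\lfloor\log_2\log_2k\rfloor$ that lie within $I$. We take $k_0\ge2^{16}$, so $g\ge4$. Pieces have size at most $\sqrt k$, so the class decreases strictly along the recursion. Subproblems of the same class therefore have disjoint intervals. In particular no slot has two owners, and the seats of the owned slots are still unoccupied.

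The subproblem owns at least $k/(2\log_2k)-2$ slots. Its table has $O(k^{(3/4)(7/6)})=O(k^{7/8})$ blocks. It must store the following:

- the seats of the table;
- a header giving the number of blocks;
- the bits of the table;
- one exit record, of fixed length $O(\log k)$, for each block number.

These require $O(k^{7/8})$ seats and $O(k^{7/8}\log k)$ bits, so they fit when $k_0$ is large enough. We map the $i$th seat and the $i$th bit to the $i$th owned slot. A query computes $g$ and $2^g$ once per round, in $O(\log k)$ time, and then finds any slot in constant time.

We put the fringe points in their seats. Seats that are empty in the table remain unoccupied and may be filled later; $Locate$ never reads them. We then give the pieces disjoint subintervals of $I$, each with the required number of unoccupied positions. Points that are not hull vertices take the remaining positions.

**Setting the bits.** Once all points are placed, the unordered contents of every switch are fixed. An exit record describes each of its hulls as in Lemma 2(3), and gives the size and interval of the corresponding piece. It refers to a point by its position. If the position is in a switch, it instead names the switch and says whether the smaller or the larger point is meant. All positions are offsets from the start of $I$, so they take $O(\log k)$ bits.

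No record depends on the order within a switch. We can therefore compute all bits first and then set the switches.

Setting a switch moves no fringe point, and moves any other point by at most one position. To examine a terminal subproblem, the query scans its interval extended by one position at each end. The additional points it sees are input points, so comparing them with the best point so far is harmless.

### 2.4 Construction time

**Lemma 9.** *Apart from building $\mathcal T$, a subproblem of size $k$ can be processed in $O(k\log k)$ time.*

*Proof.* The convex hull, the fringe, and the cells take $O(k\log k)$ time [1, 8]. The partitions, items, and table take $O(m\log m)$ time per level, which is $O(k)$ in total because $m=O(k^{3/4})$. Assigning positions takes $O(k)$ time.

For the exit records we use the structure of Dobkin and Kirkpatrick [7]. It preprocesses an intersection of $k$ halfspaces in $O(k\log k)$ time, and then finds its intersection with a line in $O(\log k)$ time. We build it for
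$$\{(x,y,h):h\ge\langle p,(x,y,\pm1)\rangle\text{ for all }p\in C\},$$
for both signs, where $C$ ranges over the pieces and the set of all hull vertices.

A vertical line at a corner of $\tau$ finds an extreme hull vertex, and thereby the set $Z_C$, if any, that contains this corner. Lifting an edge of $\tau$ to height $\langle s,\cdot\rangle$ and intersecting it with the polyhedron of $C$ gives the point required in Lemma 2(3). Each of the $O(m)$ triangles needs $O(1)$ such queries. ∎

The tree $\mathcal T$ is produced by $O(m)$ cuts, each taking polynomial time. We have proved the following.

**Theorem 1.** *Any set of $n$ points in $\mathbb R^3$ can be permuted, in polynomial time, so that extreme point queries take $O(\log n)$ worst-case time using only the permuted array and $O(1)$ registers. The same holds for nearest and farthest neighbor queries on any set of $n$ points in the plane. The query time is optimal.*

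## Appendix A: Proof of Lemma 1

(1) The cells in $U^\pm$ are the projections of the nonvertical facets of the polyhedron
$$\{(x,y,h):|x|,|y|\le\Omega,\ h\ge\langle s,(x,y,\pm1)\rangle\text{ for all }s\in F\}.$$
It has at most $m+4$ facets, and hence size $O(m)$. Two facets are disjoint or meet in a common vertex or edge. Along an edge between two nonvertical facets, their sites have equal value.

(2) A site $s$ is a vertex of the convex hull of $F$. So the directions for which it is the unique extreme site form a nonempty open convex cone. This cone contains a direction $(x,y,\pm1)$, which is interior to a square for large $\Omega$.

(3) If $s$ has cells in both squares, its cone contains directions with positive and with negative third coordinate. Being open and convex, the cone contains some $(x,y,0)$ with $\max(|x|,|y|)=1$. For large $\Omega$ it then contains both $(\Omega x,\Omega y,1)$ and $(\Omega x,\Omega y,-1)$. Both cells thus contain a neighborhood of $(\Omega x,\Omega y)$ in the common boundary. ∎

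## Appendix B: Faster Construction

By Lemma 9, only the construction of $\mathcal T$ needs to be accelerated. The cuts at odd depth were left free in Lemma 4. We now choose them so that $\mathcal T$ has depth $O(\log m)$, which requires one additional kind of cut.

**Median cuts.** Suppose that a triangle $\theta$ of the triangulation of $R$ has vertices of the map in its interior. Then its interior misses the outer faces, and its corners are interior vertices. Let $a$ be a corner of $\theta$. Among the map vertices inside $\theta$, let $v$ be a median in angular order around $a$. Follow the ray from $a$ through $v$ to the first point $z\neq a$ that lies in an outer face. The segment $az$ is covered by inner faces, so $z$ is not on $\partial R$.

If $z$ is not a vertex, it lies inside an edge between an outer face $f$ and an inner face $f'$, and $az$ crosses $f'$. In that case we add $z$ as a triangulation vertex, with a spoke to the apex of $f$. The apex is not on the edge containing $z$, because that edge misses $\partial R$.

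In either case we redo step 2 of the cutting procedure with $az$ as a chord, and delete the edge dual to $az$.

The proofs of Lemmas 3 and 4 remain valid for this cut. Only three points need checking.

- If $z$ is new, both $f$ and $f'$ are split at $z$. So the faces still form a map.
- The line of the chord has a recipe through the interior vertices $a$ and $v$. A new $z$ is its intersection with the bisector of the sites of $f$ and $f'$. All faces used in these recipes meet $\pi$.
- A new $z$ adds one to the contribution of $f$ to $\Phi$, and splitting $f'$ adds at most two. The three units released by the inner face $f'$ pay for both.

**Lemma 10.** *If $R$ has $W\ge15$ interior vertices, there is a cut after which each child has at most $9W/10$ interior vertices.*

*Proof.* New vertices lie on $\pi$, so an interior vertex of a child is an interior vertex of $R$ that is not contained in the other child.

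Assign each interior vertex to a triangle containing it. Let $\theta$ be a centroid of the dual tree, so that each component left by its removal is assigned at most $W/2$ vertices. For each of the at most three tree edges at $\theta$, form the set of vertices assigned to the component beyond it. If the tree edge is dual to $e$, add to this set the map vertices in the relative interior of $e$.

If one of these sets has at least $W/5$ vertices, delete the corresponding tree edge. The child containing $\theta$ has at most $4W/5$ interior vertices, and the other child has at most $W/2$.

Otherwise more than $2W/5$ vertices are in none of the sets, and all of these lie in $\theta$. None is in the relative interior of an edge of $\theta$, since such an edge would be a chord and hence dual to a tree edge. At most three are corners. So at least $W/5$ vertices are in the interior of $\theta$, and we make a median cut.

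Spokes lie in outer faces and miss the interior of $\theta$. The two halves of $\theta$ therefore go to different children. Each closed half contains at least $W/10$ interior vertices of $R$, and none of them is interior to the child that receives the other half. ∎

At odd depth we use Lemma 10 whenever it applies. After $O(\log m)$ levels, every region has fewer than $15$ interior vertices.

The inner faces of such a region have total size $O(1)$, so its triangulation has $\Phi(R)\pm O(1)$ triangles. At odd depth we now make the centroid cut from the proof of Lemma 4, with one token per triangle. The parts of the outer faces contribute exactly their number of triangles to $\Phi$ of a child, and the rest contributes $O(1)$. So each child has $\Phi\le\frac23\Phi(R)+O(1)$. After $O(\log m)$ further levels, $\Phi=O(1)$. Every cut decreases $\Phi$ by at least one, so $\mathcal T$ has depth $O(\log m)$.

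Cutting $R$ takes $O(\Phi(R)\log m)$ time with standard algorithms for triangulation and point location [1]. The values of $\Phi$ on one level sum to $O(m)$. Hence $\mathcal T$ is built in $O(m\log^2m)=O(k)$ time, and by Lemma 9 a subproblem of size $k$ costs $O(k\log k)$.

The subproblems at recursion depth $i$ are disjoint and have size at most $n^{2^{-i}}$. The total time is therefore $\sum_iO(2^{-i}n\log n)=O(n\log n)$.

**Theorem 2.** *The permutations of Theorem 1 can be computed deterministically in $O(n\log n)$ time.*

| Symbol | Meaning |
|---|---|
| $n,\ k,\ m$ | Sizes of the input, of a subproblem, and of its fringe $F$ |
| $U^+,\ U^-$ | The two squares of query directions |
| $Z_C,\ Hull(\tau,C)$ | The part of $\tau$ where piece $C$ beats the fringe, and its closed convex hull |
| $R,\ \pi$ | A region, and the edges along which it is cut |
| $\mathcal T,\ B(R)$ | The tree of regions, and the bag of $R$ |
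| $D(R),\ N(R),\ M(R)$ | Sites that describe $R$, are used by its cut, or are marked in it |
| $\Phi(R)$ | The size measure of a region |
| $\mathcal P_j$ | The partition of $\mathcal T$ into clusters at level $j$ |
| $E(X)$ | The exposed sites occurring in bags of cluster $X$ |
| $\iota_j(s)$ | The item of level $j$ that contains the anchors of $s$ |

*Table 2: Notation.*
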